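\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assums}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\newcommand{\Hb}{\mathbb H}
\newcommand{\Db}{\mathbb D_\delta}
\newcommand{\Dbc}{\overline{\mathbb D}_\delta}
\newcommand{\BF}{\mathscr B}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\ord}{\mathcal O}
\newcommand{\di}{\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
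\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\mf}{{\boldsymbol m}}
\newcommand{\zf}{{\boldsymbol z}}
\newcommand{\ef}{{\boldsymbol e}}
\newcommand{\Sf}{{\boldsymbol S}}
\newcommand{\Ff}{{\boldsymbol F}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the classification of singularities\\ for random Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Alt, the self-consistent density of states of a random Gram matrix has, away from zero,
no singularities other than square-root edges and cubic-root cusps. We give a short, self-contained proof of this
theorem, including the H\"older estimate and the uniform lower bound on the length of the spectral bands.
The possible orders of a singularity are read off from the uniqueness of the solution to the Dyson equation,
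so that no cubic equation has to be derived or analyzed.
\end{abstract}

\section{Introduction}

Let $X$ be a large $p\times n$ matrix whose entries are independent and centered, with variances $s_{kq}$.
The eigenvalue distribution of the \emph{random Gram matrix} $XX^*$ is close to a deterministic measure,
the \emph{self-consistent density of states}. When all variances agree, this is the law of Marchenko and
Pastur \cite{MP}. In general, its Stieltjes transform is the average of the solution to the \emph{Dyson equation}
\[
-\frac1{m_k(\zeta)}=\zeta-\sum_{q=1}^n\frac{s_{kq}}{1+\sum_{l=1}^p s_{lq}m_l(\zeta)},\qquad k=1,\dots,p,
\]
where $\zeta$ and all $m_k(\zeta)$ belong to the complex upper half-plane $\Hb$ \cite{Girko,HLN}.

The corresponding equation for Wigner-type matrices is the quadratic vector equation (QVE).
For primitive variance profiles, Ajanki, Erd\H os and Kr\"uger \cite{AEKcpam,AEKmem} showed that its density is
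$1/3$-H\"older continuous and that its only singularities are square-root edges and cubic-root cusps.
They invert the linearized equation with the help of a spectral gap and derive an approximate cubic equation near
each singularity. They then show that its quadratic and cubic coefficients cannot both vanish, and select the correct root.

Alt \cite{Alt} carried this classification over to Gram matrices. Their QVE is bipartite, hence not primitive,
and a second unstable direction appears. The heart of \cite{Alt} is a new lower bound on the two coefficients in the
presence of this direction. The remainder of that proof adapts Chapters~5--9 of \cite{AEKmem} and parts of
\cite{AEKcpam,AEKgram}. The cubic equation is also the basis of the later classifications for Dyson equations on
von Neumann algebras \cite{AEKshape} and for finite non-backtracking or periodic symmetric profiles \cite{HSX}.

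In this note, we prove Alt's theorem by three short arguments.
First, a pointwise identity for complex numbers gives a coercivity estimate involving the solution at two spectral
parameters (Lemma~\ref{lem:two_point}). It implies both H\"older continuity and analyticity. No estimate on a spectral gap is needed,
and the second unstable direction never enters.
Second, near a singularity $E_0$, the solutions of the equation, with no restriction on their imaginary parts, form a
holomorphic curve. In a suitable coordinate $\xi$ on this curve, $\zeta=E_0\pm\xi^j$, and the solution has positive imaginary part
exactly if $\xi\in\Hb$. By uniqueness, only one of the $j$ roots can lie in $\Hb$. This forces $j\le3$ and selects the root at the same time.
Third, some component of the solution has opposite signs at the two ends of a band. By H\"older continuity, the band cannot be short.

Several ingredients come from earlier work. The operator $\Ff$, the arguments for Lemmas~\ref{lem:apriori}
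and~\ref{lem:PF}, and the coordinate $\Theta$ are taken from \cite{AEKcpam,AEKmem}; we include all proofs.
Lemma~\ref{lem:two_point} is modelled on a scalar computation for the free convolution with a semicircle law, cf.~\cite{Biane}.
Studying $\zeta$ as a function of the solution is classical for scalar equations \cite{MP,SC}, and Puiseux expansions
are used in \cite{HSX} to obtain boundary regularity in finite dimensions. The sign change along a band follows from the
band mass formula of \cite{AEKS,AEKshape}, which we rederive from a primitive of the Stieltjes transform of the kind found in \cite{HLN}.
We do not treat the local law for $XX^*$, which is a separate result of \cite{Alt}.

\section{Main result}

For $i=1,2$, let $(\Xf_i,\pi_i)$ be a measure space of finite, positive mass. We normalize
\begin{equation}\label{eq:normalization}
\pi_1(\Xf_1)+\pi_2(\Xf_2)=1,
\end{equation}
see Remark~\ref{rem:statement}. We write $\BF_i$ for the Banach space of bounded measurable functions $\Xf_i\to\mathbb C$ with the
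supremum norm $\norm{\cdot}_\infty$. For a function $u$ on $\Xf_i$, we set $\avg u_i:=\pi_i(\Xf_i)^{-1}\int u\,\di\pi_i$ and
$\norm u_2:=\avg{\abs u^2}_i^{1/2}$. We fix a measurable kernel $s\colon\Xf_1\times\Xf_2\to[0,\infty)$ for which
\[
(Sv)_k:=\int s_{kq}v_q\,\pi_2(\di q),\qquad (S^tu)_q:=\int s_{kq}u_k\,\pi_1(\di k)
\]
are bounded operators $S\colon\BF_2\to\BF_1$ and $S^t\colon\BF_1\to\BF_2$. Its rows and columns are the functions
$S_k\colon q\mapsto s_{kq}$ and $(S^t)_q\colon k\mapsto s_{kq}$. The Dyson equation now reads
\begin{equation}\label{eq:Dyson}
-\frac1{m(\zeta)}=\zeta-S\frac1{1+S^tm(\zeta)},\qquad\zeta\in\Hb.
\end{equation}
The objects of the theorem are defined by the following standard fact; see \cite[Theorem~2.1]{AEKmem},
\cite[Theorem~2.1]{AEKgram} and, for this formulation, \cite[Proposition~2.1]{Alt}.
Apart from textbook analysis, it is the only result that our proof quotes.

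\begin{pro}[Existence and uniqueness]\label{pro:existence}
For each $\zeta\in\Hb$, exactly one $m(\zeta)\in\BF_1$ with $\Im m(\zeta)>0$ solves \eqref{eq:Dyson}.
With $\Sigma:=4\max\{\norm S_{\BF_2\to\BF_1},\norm{S^t}_{\BF_1\to\BF_2}\}$, there are probability measures $\nu_k$ on $[0,\Sigma]$ such that
\begin{equation}\label{eq:Stieltjes}
m_k(\zeta)=\int\frac{\nu_k(\di E)}{E-\zeta},\qquad k\in\Xf_1,\ \zeta\in\Hb.
\end{equation}
\end{pro}

We work under the hypotheses of \cite{Alt}.

\begin{assums}\label{assums}
\leavevmode
\begin{enumerate}
\item[\textbf{(A1)}] For some constants $0<\pi_*<\pi^*$, we have $\pi_*\le\pi_1(\Xf_1)/\pi_2(\Xf_2)\le\pi^*$.
\item[\textbf{(A2)}] For some integers $L_1,L_2\ge1$ and some $\kappa_1,\kappa_2>0$, all nonnegative $u\in\BF_1$ and $v\in\BF_2$ satisfy
\[ (SS^t)^{L_1}u\ge\kappa_1\avg u_1,\qquad (S^tS)^{L_2}v\ge\kappa_2\avg v_2. \]
\item[\textbf{(A3)}] For some continuous, strictly decreasing $\gamma\colon(0,1]\to[0,\infty)$ with $\gamma(\varepsilon)\to\infty$ as
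$\varepsilon\downarrow0$, and for all $\varepsilon\in(0,1]$, $k\in\Xf_1$ and $q\in\Xf_2$, we have
\[
\frac1{\pi_1(\Xf_1)}\int\frac{\pi_1(\di l)}{\varepsilon+\norm{S_k-S_l}_2^2}\ge\gamma(\varepsilon),\qquad
\frac1{\pi_2(\Xf_2)}\int\frac{\pi_2(\di r)}{\varepsilon+\norm{(S^t)_q-(S^t)_r}_2^2}\ge\gamma(\varepsilon).
\]
\item[\textbf{(A4)}] For some $\Psi_1,\Psi_2>0$, we have $\norm{Sv}_\infty\le\Psi_1\norm v_2$ and $\norm{S^tu}_\infty\le\Psi_2\norm u_2$
for all square-integrable $u$ and $v$.
\end{enumerate}
\end{assums}

By \emph{model parameters} we mean $\pi_*,\pi^*,L_1,L_2,\kappa_1,\kappa_2,\Psi_1,\Psi_2$ and the function $\gamma$.

\begin{thm}[{Alt \cite[Theorem 2.3]{Alt}}]\label{thm:main}
Under Assumptions~\ref{assums}, the following holds for every $\delta>0$.
\begin{enumerate}[(i)]
\item (Regularity) There are $\nu^0\in\BF_1$ and $\nu^d\colon\Xf_1\times(0,\infty)\to[0,\infty)$ with
\[ \nu_k(\di E)=\nu_k^0\,\delta_0(\di E)+\nu_k^d(E)\,\di E,\qquad k\in\Xf_1. \]
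As a function with values in $\BF_1$, the density $\nu^d$ is uniformly $1/3$-H\"older continuous on $[\delta,\infty)$. The set
\[ \Pf:=\{E>0\colon\avg{\nu^d(E)}_1>0\} \]
equals $\{E>0\colon\nu^d_k(E)>0\}$ for each $k\in\Xf_1$, and $\nu^d\colon(0,\infty)\setminus\partial\Pf\to\BF_1$ is real-analytic.
The set $\Pf\cap(\delta,\infty)$ consists of finitely many open intervals. Every connected component of $\Pf$ that meets
$(\delta,\infty)$ has length at least $2\rho_*$, where $\rho_*>0$ depends only on $\delta$ and the model parameters.
\item (Singularities) For each $E_0\in\partial\Pf\cap(\delta,\infty)$, there is $c\in\BF_1$ with $\inf_kc_k>0$ such that one of the following
alternatives holds, with error terms uniform in $k$.
\begin{description}
\item[\normalfont CUSP:] Two components of $\Pf$ have $E_0$ as their common endpoint, and
\[ \nu_k^d(E_0+\lambda)=c_k\abs\lambda^{1/3}+\ord(\abs\lambda^{2/3}),\qquad\lambda\to0. \]
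\item[\normalfont EDGE:] A component of $\overline\Pf$ has $E_0$ as its left (upper sign) or right (lower sign) endpoint, and
\[ \nu_k^d(E_0\pm\lambda)=c_k\lambda^{1/2}+\ord(\lambda),\qquad\lambda\downarrow0. \]
\end{description}
\end{enumerate}
\end{thm}

We call the components of $\Pf$ \emph{bands}. The proof yields slightly more than (ii): near $E_0$, the solution is a
convergent power series in $(\zeta-E_0)^{1/2}$ or $(\zeta-E_0)^{1/3}$.

\begin{rem}[The constant $\rho_*$]\label{rem:statement}
We have made the assertion about $\rho_*$ in \cite{Alt} precise in two respects. Both are necessary, and neither affects any other assertion.
\begin{enumerate}[(i)]
\item In \cite{Alt}, the lower bound is worded for the components of $\Pf\cap(\delta,\infty)$. A band containing $\delta$ must, however, be measured
before it is cut. Indeed, if $\pi_i(\Xf_i)=1/2$ and $s\equiv t\in(1,2]$, then $\Pf=(0,2t)$, and $\Pf\cap(2,\infty)$ is arbitrarily short as $t\downarrow1$.
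\item In \cite{Alt}, the total mass $M=\pi_1(\Xf_1)+\pi_2(\Xf_2)$ is arbitrary. Replacing $(\pi_i,s)$ by $(\pi_i/M,Ms)$ changes neither \eqref{eq:Dyson}
nor (A1), (A2), (A4), and (A3) persists with $\gamma/\max\{1,M^2\}$. Theorem~\ref{thm:main} therefore holds for all finite measures,
with $\rho_*$ determined by the function $\gamma$ of the normalized model, which is the setting of \cite{AEKmem}.
The unnormalized $\gamma$ does not control $\rho_*$. To see this, take the counting measure on $\Xf_1=\Xf_2=\{1,\dots,n\}$ and
$s_{1q}=3/n$, $s_{kq}=1/n$ for $k\ge2$. Then (A1)--(A4) hold uniformly in $n$, with $\gamma(\varepsilon)=\varepsilon^{-2/3}/5$.
But this is a sample covariance model with one spike, and the description of the support in \cite{SC} gives a band of length
$\ord(n^{-1/2})$ near $9/2$.
\end{enumerate}
\end{rem}

\section{Quadratic vector equation}\label{sec:QVE}

In this section, we write \eqref{eq:Dyson} as a QVE and analyze its solution under Assumptions~\ref{assums}.
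It suffices to treat $\delta\in(0,1]$. We fix such a $\delta$ and set
\[ \Db:=\{\zeta\in\Hb\colon\delta/2\le\abs\zeta\le\Sigma+1/\delta\}. \]

\begin{convention}[Comparison relation]
For nonnegative numbers or functions, $a\lesssim b$ means that $a\le Cb$ pointwise, where $C$ depends only on $\delta$ and the model parameters.
We abbreviate $a\lesssim b\lesssim a$ by $a\sim b$.
\end{convention}

Let $\mu$ be the probability measure on $\Xf:=\Xf_1\sqcup\Xf_2$ that restricts to $\pi_i$ on $\Xf_i$, and let $\BF:=\BF_1\oplus\BF_2$, with the supremum norm.
For functions on $\Xf$, we write $\avg u:=\int u\,\di\mu$ and $\scalar uw:=\avg{\overline uw}$, and $\norm\cdot_2$ is the norm of $L^2=L^2(\mu)$
or the induced operator norm. Double integrals are taken with respect to $\mu\otimes\mu$, and functions also act as multiplication operators.
We extend $s$ to a symmetric kernel on $\Xf^2$ that vanishes on $\Xf_1^2\cup\Xf_2^2$. Its integral operator is
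\[ \Sf:=\begin{pmatrix}0&S\\S^t&0\end{pmatrix}. \]
By (A1) and \eqref{eq:normalization}, $\pi_i(\Xf_i)\sim1$. Moreover,
\begin{equation}\label{eq:S_bounds}
\norm{\Sf u}_\infty\lesssim\norm u_2,\qquad\sup_x\int s_{xy}^2\,\mu(\di y)\lesssim1,\qquad\Sf1\sim1.
\end{equation}
The upper bounds follow from (A4), and they give $\Sigma\lesssim1$. The lower bound follows from $\kappa_1\le(SS^t)^{L_1}1\lesssim S1$ and its analogue for $S^t$.

Let $\ef$ be the indicator function of $\Xf_1$. For $\zeta\in\Hb$, we define
\[ \zf(\zeta):=\zeta\ef+(1-\ef),\qquad\mf(\zeta):=\Big(m(\zeta),\,-\frac1{1+S^tm(\zeta)}\Big). \]
Since $\inf_k\Im m_k(\zeta)>0$ by \eqref{eq:Stieltjes} and $S^t1\gtrsim1$, we have $\mf(\zeta)\in\BF$ and $\Im\mf(\zeta)>0$. Now \eqref{eq:Dyson} becomes
\begin{equation}\label{eq:QVE}
-\frac1\mf=\zf+\Sf\mf.
\end{equation}
Conversely, the restriction to $\Xf_1$ of any solution of \eqref{eq:QVE} solves \eqref{eq:Dyson} and determines that solution. Hence
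\begin{equation}\label{eq:uniqueness}
\text{$\mf(\zeta)$ is the only solution of \eqref{eq:QVE} in $\BF$ with positive imaginary part.}
\end{equation}
We also note that
\begin{equation}\label{eq:Im_zm}
\Im(\zf\mf)\ge0.
\end{equation}
This is clear on $\Xf_2$. On $\Xf_1$, it follows from $\zeta m_k(\zeta)=-1+\int E(E-\zeta)^{-1}\nu_k(\di E)$.

\subsection{H\"older continuity and analyticity}

\begin{pro}[Regularity of $\mf$]\label{pro:regularity}
\leavevmode
\begin{enumerate}[(i)]
\item The function $\mf$ extends continuously to $\overline\Hb\setminus\{0\}$, and
\begin{equation}\label{eq:Hoelder}
\norm{\mf(\zeta)-\mf(\wt\zeta)}_\infty\lesssim\abs{\zeta-\wt\zeta}^{1/3},\qquad\zeta,\wt\zeta\in\Dbc.
\end{equation}
\item For each $E>0$, either $\mf(E)$ is real or $\inf_x\Im\mf_x(E)>0$. In the second case, $\mf$ extends holomorphically to a complex neighbourhood of $E$.
\end{enumerate}
\end{pro}

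We begin with two preparatory lemmas. The first concerns the self-adjoint operator
\[ \Ff(\zeta):=\abs{\mf(\zeta)}\,\Sf\,\abs{\mf(\zeta)}, \]
whose kernel is $s_{xy}\abs{\mf_x\mf_y}$.

\begin{lem}[A priori bounds]\label{lem:apriori}
For $\zeta\in\Db$, we have $\norm{\Ff(\zeta)}_2\le1$ and $\abs{\mf(\zeta)}\sim1$.
\end{lem}

\begin{proof}
The imaginary part of \eqref{eq:QVE} shows that $h:=\Im\mf/\abs\mf>0$ satisfies $\Ff h\le h$.
From $2\abs{u_xu_y}\le\abs{u_x}^2h_y/h_x+\abs{u_y}^2h_x/h_y$, we obtain $\abs{\scalar u{\Ff u}}\le\avg{\abs u^2(\Ff h)/h}\le\norm u_2^2$. Thus $\norm\Ff_2\le1$.

By \eqref{eq:QVE}, $\abs{\zf\mf}\le1+\Ff1$. As $\abs\zf\sim1$, this gives $\norm\mf_2\lesssim1$, and then $1/\abs\mf\le\abs\zf+\abs{\Sf\mf}\lesssim1$ by \eqref{eq:S_bounds}.
For $k,l\in\Xf_1$, \eqref{eq:QVE} and the Cauchy--Schwarz inequality yield $\abs{\mf_l^{-1}-\mf_k^{-1}}\lesssim\norm{S_k-S_l}_2$. Therefore
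\[ \frac1{\abs{\mf_k}^{-2}+\norm{S_k-S_l}_2^2}\lesssim\abs{\mf_l}^2. \]
If $\abs{\mf_k}\ge1$, we average over $l$ and get $\gamma(\abs{\mf_k}^{-2})\lesssim1$ from (A3). Since $\gamma$ diverges at zero, $\abs{\mf_k}\lesssim1$.
The same argument applies on $\Xf_2$.
\end{proof}

\begin{lem}[Positivity]\label{lem:PF}
\leavevmode
\begin{enumerate}[(i)]
\item If $u\in\BF$ is nonnegative and $\Sf u\lesssim u$, then $u\gtrsim\avg u$.
\item Let $T$ be an integral operator with a symmetric kernel $t\sim s$. Then $\norm T_2$ is a simple eigenvalue of $T$,
with an $L^2$-normalized eigenfunction $f\in\BF$ satisfying $f\sim1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On $\Xf_i$, we have $u\gtrsim\Sf^{2L_i}u\ge\kappa_i\avg u_i$ by (A2). Inserting this into $u\gtrsim\Sf u$ and using $\Sf1\gtrsim1$,
we see that $u\gtrsim\avg u_i$ holds on the other part of $\Xf$ as well.

(ii) By \eqref{eq:S_bounds}, $T$ is a Hilbert--Schmidt operator and $1\lesssim\scalar1{T1}\le\norm T_2\lesssim1$.
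So $T$ has a real eigenfunction $u$ with eigenvalue $\pm\norm T_2$. For every such $u$, we have
$\scalar{\abs u}{T\abs u}\ge\abs{\scalar u{Tu}}=\norm T_2\norm u_2^2$, and hence $\abs u$ is an eigenfunction for $\norm T_2$.

Let $f\ge0$ be any normalized eigenfunction for $\norm T_2$, represented so that $f=Tf/\norm T_2$ at every point.
Then $f\lesssim1$ by \eqref{eq:S_bounds}, and $f\gtrsim\avg f\gtrsim\avg{f^2}=1$ by (i).
If the eigenspace contained a real $u\neq0$ orthogonal to $f$, then $\abs u+u$ would be a nonzero, nonnegative eigenfunction that vanishes on a set of positive measure.
We have just excluded this.
\end{proof}

We will twice pass from $L^2$ to $\BF$ by the following observation.
\begin{equation}\label{eq:transfer}
\text{If $K\colon L^2\to\BF$ is bounded and $1-K$ is invertible on $L^2$, then it is invertible on $\BF$.}
\end{equation}
Indeed, the inverse is $1+K(1-K)^{-1}$. The next lemma is the main estimate of this note.

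\begin{lem}[Two-point coercivity]\label{lem:two_point}
Let $\zeta,\wt\zeta\in\Db$, and write $\mf,\zf$ and $\wt\mf,\wt\zf$ for the values at $\zeta$ and $\wt\zeta$, respectively.
Let $g\in\BF$ satisfy $g^2=\mf\wt\mf$. Then, for all $w\in L^2$,
\begin{equation}\label{eq:two_point}
\Re\scalar w{(1-g\Sf g)w}\gtrsim d^2\norm w_2^2,\qquad\text{where }\ d:=\big\lVert\zf\mf-\overline{\wt\zf\wt\mf}\big\rVert_2.
\end{equation}
\end{lem}

\begin{proof}
We introduce the symmetric kernels
\[
A_{xy}:=\tfrac12\big(\abs{\mf_x\mf_y}+\abs{\wt\mf_x\wt\mf_y}\big),\qquad
D_{xy}:=\tfrac12\big\lvert\mf_x\mf_y-\overline{\wt\mf_x\wt\mf_y}\big\rvert.
\]
They satisfy $D\le A\sim1$ by Lemma~\ref{lem:apriori}. Complex numbers with $c^2=ab$ obey
\[ 4(\Re c)^2=2\abs{ab}+2\Re(ab)=(\abs a+\abs b)^2-\abs{a-\overline b}^2. \]
Hence $\abs{\Re(g_xg_y)}=(A_{xy}^2-D_{xy}^2)^{1/2}\le A_{xy}-D_{xy}^2/(2A_{xy})$, and the right-hand side lies between $A_{xy}/2$ and $A_{xy}$.
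Let $T$ be the operator with kernel $t:=s\,(A-D^2/(2A))\sim s$. Since $s_{xy}g_xg_y$ is symmetric,
\begin{equation}\label{eq:domination}
\Re\scalar w{g\Sf gw}=\iint s_{xy}\Re(g_xg_y)\Re(\overline{w_x}w_y)\le\scalar{\abs w}{T\abs w}\le\norm T_2\norm w_2^2.
\end{equation}
The kernel $sA$ belongs to the operator $(\Ff(\zeta)+\Ff(\wt\zeta))/2$, whose norm is at most one. The eigenfunction $f\sim1$ of $T$ from Lemma~\ref{lem:PF} therefore gives
\begin{equation}\label{eq:norm_T}
1-\norm T_2=1-\scalar f{Tf}\ge\iint s_{xy}\frac{D_{xy}^2}{2A_{xy}}f_xf_y\gtrsim\iint s_{xy}D_{xy}^2.
\end{equation}
Finally, $\zf_x\mf_x=-1-\int s_{xy}\mf_x\mf_y\,\mu(\di y)$ by \eqref{eq:QVE}, and likewise at $\wt\zeta$. Thus
$\abs{\zf_x\mf_x-\overline{\wt\zf_x\wt\mf_x}}\le2\int s_{xy}D_{xy}\,\mu(\di y)$, and $d^2\lesssim\iint s_{xy}D_{xy}^2$ by the Cauchy--Schwarz inequality and $\Sf1\lesssim1$.
Together with \eqref{eq:domination} and \eqref{eq:norm_T}, this proves \eqref{eq:two_point}.
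\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:regularity}]
(i) We use the notation of Lemma~\ref{lem:two_point}, with $g:=\mf^{1/2}\wt\mf^{1/2}$. Subtracting the equations \eqref{eq:QVE} at $\zeta$ and $\wt\zeta$ shows that
$u:=\mf-\wt\mf$ satisfies
\begin{equation}\label{eq:difference}
u=g^2\big((\zeta-\wt\zeta)\ef+\Sf u\big),\qquad\text{that is,}\qquad(1-g\Sf g)\frac ug=(\zeta-\wt\zeta)g\ef.
\end{equation}
As $\abs g\sim1$, the choice $w=u/g$ in \eqref{eq:two_point} gives
\begin{equation}\label{eq:d_u}
d^2\norm u_2\lesssim\abs{\zeta-\wt\zeta}.
\end{equation}
For $a,b\in\overline\Hb$, we have $\abs{a-b}\le\abs{a-\overline b}$. So \eqref{eq:Im_zm} implies $\norm{\zf\mf-\wt\zf\wt\mf}_2\le d$, and therefore $\norm u_2\lesssim d+\abs{\zeta-\wt\zeta}$.
With \eqref{eq:d_u}, we conclude that
\[ \norm u_2^3\lesssim\big(d^2+\abs{\zeta-\wt\zeta}^2\big)\norm u_2\lesssim\abs{\zeta-\wt\zeta}. \]
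Moreover, $\norm u_\infty\lesssim\abs{\zeta-\wt\zeta}+\norm u_2$ by \eqref{eq:difference} and \eqref{eq:S_bounds}. This proves \eqref{eq:Hoelder} on $\Db$.
Hence $\mf$ extends to $\Dbc$ with the same bound and, as $\delta$ is arbitrary, to $\overline\Hb\setminus\{0\}$.
By continuity, \eqref{eq:QVE} and Lemma~\ref{lem:apriori} hold on $\Dbc$. So does Lemma~\ref{lem:two_point}, whose proof uses no other property of $\mf$.

(ii) We may assume that $E\in\Dbc$. At $E$, the imaginary part of \eqref{eq:QVE} reads $\Im\mf=\abs\mf^2\Sf\Im\mf$.
If $\avg{\Im\mf}=0$, this shows that $\Im\mf$ vanishes everywhere. Otherwise $\Im\mf\gtrsim\avg{\Im\mf}>0$ by Lemma~\ref{lem:PF}~(i).

In the second case, we apply \eqref{eq:two_point} with $\zeta=\wt\zeta=E$ and $g=\mf$. Here $d=2\norm{\zf\Im\mf}_2>0$.
So $1-\mf\Sf\mf$ is invertible on $L^2$ by the Lax--Milgram lemma, and on $\BF$ by \eqref{eq:transfer}. The map
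\begin{equation}\label{eq:def_G}
G(\zeta,u):=\frac1u+\zf(\zeta)+\Sf u
\end{equation}
is holomorphic on $\mathbb C\times\{u\in\BF\colon\inf\abs u>0\}$, and $\partial_uG(E,\mf)=-\mf^{-1}(1-\mf\Sf\mf)\mf^{-1}$.
By the implicit function theorem, the zeros of $G$ near $(E,\mf(E))$ form the graph of a holomorphic function of $\zeta$.
Since $\mf$ is continuous, this function extends $\mf$.
\end{proof}

\begin{rem}[Uniqueness]
The estimate \eqref{eq:d_u} also reproves \eqref{eq:uniqueness}, on which the next subsection relies. Its derivation applies to any two solutions
$\mf,\wt\mf\in\BF$ with positive imaginary parts at the same point $\zeta=\wt\zeta$. Then $d>0$, because $\zf=1$ on $\Xf_2$. Hence $\norm u_2=0$, and $u=0$ by \eqref{eq:difference}.
\end{rem}

By Proposition~\ref{pro:regularity}~(i) and the Stieltjes inversion formula, $\nu_k$ has on $(0,\infty)$ the continuous density
\begin{equation}\label{eq:density}
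\nu^d_k(E):=\frac1\pi\Im\mf_k(E),\qquad k\in\Xf_1.
\end{equation}
By part (ii), the set $\Pf$ of Theorem~\ref{thm:main} consists of those $E>0$ for which $\mf(E)$ is not real. It is an open subset of $(0,\Sigma)$.

\subsection{Singularities and the curve of solutions}

Throughout this subsection, we fix $E_0\in\partial\Pf$ with $E_0>0$. Then $\mf_0:=\mf(E_0)$ is real. Neighbourhoods and error terms may
depend on $E_0$ and on the model.

\begin{pro}[Expansion at a singularity]\label{pro:singularity}
There are a pair $(j,\sigma)\in\{(2,1),(2,-1),(3,-1)\}$ and a $\BF$-valued power series $u(\xi)=\mf_0+b\,\xi+\dotsb$,
convergent near zero, with real coefficients and $\inf_xb_x>0$, such that $\mf(\zeta)=u(\xi)$ for all $\zeta\in\overline\Hb$ near $E_0$. Here $\xi$ is determined by
\begin{equation}\label{eq:sectors}
\sigma\xi^j=\zeta-E_0,\qquad\arg\xi\in
\begin{cases}
[0,\pi/2],&(j,\sigma)=(2,1),\\
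[\pi/2,\pi],&(j,\sigma)=(2,-1),\\
[\pi/3,2\pi/3],&(j,\sigma)=(3,-1).
\end{cases}
\end{equation}
\end{pro}

We first describe all solutions of \eqref{eq:QVE} near $(E_0,\mf_0)$, whatever their imaginary parts.

\begin{lem}[Curve of solutions]\label{lem:curve}
There are an integer $j\ge2$, a sign $\sigma\in\{\pm1\}$ and an injective holomorphic function $u(\xi)=\mf_0+b\,\xi+\dotsb$ from a disc around zero to $\BF$,
with real Taylor coefficients and $\inf_xb_x>0$, such that the zeros of $G$ in a neighbourhood of $(E_0,\mf_0)$ are exactly the points $(E_0+\sigma\xi^j,u(\xi))$.
\end{lem}

\begin{proof}
Let $f$ be the eigenfunction of $\Ff=\Ff(E_0)$ from Lemma~\ref{lem:PF}, and put $\Theta(u):=\scalar f{(u-\mf_0)/\abs{\mf_0}}$.
We claim that the derivative of $(\zeta,u)\mapsto(G(\zeta,u),\Theta(u))$ at $(E_0,\mf_0)$ is invertible.
We write tangent vectors as $(\omega,\abs{\mf_0}h)$, set $a:=\abs{\mf_0}\ef$ and use $\mf_0^2=\abs{\mf_0}^2$. The claim then says that
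\begin{equation}\label{eq:linear_system}
(1-\Ff)h-\omega a=r,\qquad\scalar fh=\tau
\end{equation}
has a unique solution $(\omega,h)\in\mathbb C\times\BF$ for every $(r,\tau)\in\BF\times\mathbb C$.
Pairing the first equation with $f$ gives $\omega\scalar fa=(1-\norm\Ff_2)\tau-\scalar fr$. This determines $\omega$, because $\scalar fa>0$.
For this $\omega$, the system \eqref{eq:linear_system} is equivalent to
\[ (1-\Ff+P)h=r+\omega a+\tau f,\qquad P:=f\scalar f{\cdot\,}, \]
as one sees by pairing with $f$ again. Since $\norm\Ff_2\le1$ is a simple eigenvalue of $\Ff$, the nonnegative operators $1-\Ff$ and $P$ have no common null vector.
As $\Ff-P$ is compact, $1-\Ff+P$ is invertible on $L^2$, and on $\BF$ by \eqref{eq:transfer}. The claim follows.

By the inverse function theorem, the zeros of $G$ near $(E_0,\mf_0)$ form a holomorphic curve $(\varphi(\theta),u(\theta))$,
where $\theta$ ranges over a disc around zero and $\Theta(u(\theta))=\theta$. In particular, $u$ is injective.
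Since $G$ and $\Theta$ commute with complex conjugation, $\varphi$ and $u$ have real Taylor coefficients.

By continuity, $(\zeta,\mf(\zeta))$ lies on this curve for all $\zeta\in\overline\Hb$ near $E_0$, and its parameter $\theta$ tends to zero as $\zeta\to E_0$. So $\varphi$ is not constant.
If $\varphi'(0)\ne0$, then real $\zeta$ near $E_0$ would have real parameters $\theta$ and hence real $\mf(\zeta)$, contrary to $E_0\in\partial\Pf$. Thus
\[ \varphi(\theta)=E_0+\sigma\theta^j\psi(\theta),\qquad j\ge2,\quad\sigma\in\{\pm1\},\quad\psi(0)>0. \]
Differentiating along the curve at $\theta=0$, we find that $h:=u'(0)/\abs{\mf_0}$ satisfies $(1-\Ff)h=\varphi'(0)a=0$ and $\scalar fh=1$.
Hence $\norm\Ff_2=1$ and $h=f$, so that $u'(0)=\abs{\mf_0}f$ has a positive infimum.
It remains to pass to the coordinate $\xi:=\theta\,\psi(\theta)^{1/j}$, which has real Taylor coefficients and a positive derivative at zero.
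\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:singularity}]
Let $j$, $\sigma$ and $u$ be as in Lemma~\ref{lem:curve}. The coefficients of $u$ are real and $\abs{\Im(\xi^l)}\le l\abs\xi^{l-1}\abs{\Im\xi}$ for all $l\ge1$. Therefore, uniformly on $\Xf$,
\begin{equation}\label{eq:Im_u}
\Im u(\xi)=\big(b+\ord(\abs\xi)\big)\Im\xi.
\end{equation}
Let $\zeta\in\Hb$ be close to $E_0$. The $j$ roots of $\sigma\xi^j=\zeta-E_0$ give $j$ distinct solutions $u(\xi)$ of \eqref{eq:QVE} at $\zeta$, and $\mf(\zeta)$ is one of them.
By \eqref{eq:Im_u}, $\Im u(\xi)>0$ if and only if $\xi\in\Hb$. So \eqref{eq:uniqueness} shows that \emph{exactly one root lies in $\Hb$}.

On the other hand, $\xi\mapsto\sigma\xi^j$ maps the $j$ sectors $(l-1)\pi/j<\arg\xi<l\pi/j$, $1\le l\le j$, bijectively and alternately onto $\sigma\Hb$ and $-\sigma\Hb$.
The number of roots in $\Hb$ is thus $\lceil j/2\rceil$ if $\sigma=1$ and $\lfloor j/2\rfloor$ if $\sigma=-1$.
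For $j\ge2$, this number equals one only in the three cases of \eqref{eq:sectors}, and the root then lies in the sector listed there.
The identity $\mf(\zeta)=u(\xi)$ extends to real $\zeta$ by continuity.
\end{proof}

\subsection{Length of the bands}

\begin{pro}[Bands are not short]\label{pro:bands}
Every band $(\alpha,\beta)$ with $\beta>\delta$ satisfies $\beta-\alpha\gtrsim1$.
\end{pro}

\begin{proof}
If $\alpha<\delta/2$, then $\beta-\alpha\ge\delta/2$. So we may assume that $[\alpha,\beta]\subset\Dbc$. For $E\in[\alpha,\beta]$, we define
\[ \Lambda(E):=\big\langle\log\mf+\zf\mf+\tfrac12\mf\,\Sf\mf\big\rangle, \]
where $\mf$ and $\zf$ are evaluated at $E$ and $\Im\log\mf\in[0,\pi]$. By Lemma~\ref{lem:apriori} and Proposition~\ref{pro:regularity}, $\Lambda$ is continuous on $[\alpha,\beta]$
and differentiable on $(\alpha,\beta)$. The symmetry of $s$ and \eqref{eq:QVE} give
\[ \Lambda'=\big\langle\mf'\,(\mf^{-1}+\zf+\Sf\mf)\big\rangle+\avg{\ef\mf}=\avg{\ef\mf}. \]
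Hence $\Im\Lambda$ is strictly increasing. At $E\in\{\alpha,\beta\}$, the function $\mf(E)$ is real, so that $\Im\Lambda(E)=\pi\,\mu(\{x\colon\mf_x(E)<0\})$.
Consequently, there is $x\in\Xf$ with $\mf_x(\beta)<0<\mf_x(\alpha)$. Since $\abs\mf\sim1$, \eqref{eq:Hoelder} yields
\[ 1\lesssim\abs{\mf_x(\beta)-\mf_x(\alpha)}\lesssim(\beta-\alpha)^{1/3}.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\delta\le1$. We define $\nu^d$ by \eqref{eq:density} and set $\nu^0_k:=\nu_k(\{0\})=1-\int_0^\infty\nu^d_k(E)\,\di E$, which is bounded and measurable in $k$.
This gives the decomposition of $\nu_k$. The H\"older continuity on $[\delta,\infty)$ follows from \eqref{eq:Hoelder}, since $\nu^d$ vanishes on $[\Sigma,\infty)$.
By Proposition~\ref{pro:regularity}~(ii), each $\nu_k^d$ is positive exactly on $\Pf$, and $\nu^d$ is real-analytic on $\Pf$. On $(0,\infty)\setminus\overline\Pf$, it vanishes identically.
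The constant $\rho_*$ is provided by Proposition~\ref{pro:bands}.

Let $E_0\in\partial\Pf$ with $E_0>0$. For small real $\lambda$, Proposition~\ref{pro:singularity} and \eqref{eq:Im_u} show that, uniformly in $k$,
\[ \nu^d_k(E_0+\lambda)=\frac1\pi\big(b_k+\ord(\abs\lambda^{1/j})\big)\Im\xi, \]
where $\xi$ is the root of $\sigma\xi^j=\lambda$ specified in \eqref{eq:sectors}.
If $j=2$, then $\Im\xi=0$ for $\sigma\lambda\ge0$ and $\Im\xi=\abs\lambda^{1/2}$ for $\sigma\lambda<0$.
This is a left edge for $\sigma=-1$ and a right edge for $\sigma=1$, with $c_k=b_k/\pi$.
If $j=3$, then $\arg\xi$ equals $\pi/3$ for $\lambda>0$ and $2\pi/3$ for $\lambda<0$. In both cases, $\Im\xi=\frac{\sqrt3}2\abs\lambda^{1/3}$.
This is a cusp, with $c_k=\sqrt3\,b_k/(2\pi)$. We have proved (ii).

In particular, every positive point of $\partial\Pf$ is isolated in $\partial\Pf$. The compact set $\partial\Pf\cap[\delta,\infty)$ is therefore finite,
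and $\Pf\cap(\delta,\infty)$ is a finite union of open intervals. This completes the proof of (i).
\end{proof}

\end{document}
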